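\documentclass[preprint,11pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\def\A{\mathbb{A}}
\newcommand{\nats}{{\mathbb N}}
\newcommand{\ints}{{\mathbb Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\move}{{\sf move}}
\newcommand{\jump}{{\sf jump}}
\newcommand{\halt}{{\sf stop}}
\newcommand{\tc}{{\tt c}}
\newcommand{\td}{{\tt d}}
\newcommand{\te}{{\tt e}}
\newcommand{\tf}{{\tt f}}

\newtheorem{thm}{Theorem}
\newtheorem{ques}[thm]{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{frontmatter}

\title{Self-Shuffling of Automatic Words Is Highly Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An infinite word is $k$-{\it self-shuffling} if it can be obtained by interleaving $k$ copies of itself. Charlier, Kamae, Puzynina and Zamboni introduced this property and asked which words have it. In this paper we show that there is no effective criterion, even for words generated by finite automata. For binary automatic words, $2$-self-shuffling is $\Sigma^0_2$-complete, while $k$-self-shuffling is $\Sigma^1_1$-complete for every $k\geq 3$. Some automatic words are self-shuffling although none of their shuffles is computable, and for $k\geq 3$ the $k$-self-shuffling words do not form a Borel set. We also prove that it is undecidable whether a morphic word is $k$-self-shuffling for some $k$. Finally we answer an open question of the same authors by exhibiting a word with exactly one self-shuffle.
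\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\A$ be a finite alphabet, $x=x_0x_1x_2\cdots\in\A^\nats$ and $k\geq 2$. A {\it $k$-self-shuffle} of $x$ is an interleaving of $k$ copies of $x$ whose result is again $x$. It is described by a {\it steering word} $s\in\{1,\ldots,k\}^\nats$ such that, for each $r$, the set $\{n\colon s_n=r\}$ is infinite and $x$ restricted to it spells $x$. If such an $s$ exists then $x$ is {\it $k$-self-shuffling}, and for $k=2$ simply {\it self-shuffling}. For instance, the substitution $\psi\colon 0\mapsto01$, $1\mapsto 0$ satisfies $\psi^2(a)=\psi(a)a$, so its fixed point, the Fibonacci word, is self-shuffling. The notion is due to Charlier, Kamae, Puzynina and Zamboni, whose paper \cite{CKPZ} is built around the following problem.

\begin{ques}\label{Q}
For which words $x$ is there a $k\geq 2$ such that $x$ is $k$-self-shuffling?
\end{ques}

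They proved that the Thue-Morse word, the period-doubling word and the Sturmian words of non-zero intercept are self-shuffling, and that the paper-folding word and infinite Lyndon words are not. They also found a word for which three copies suffice but two do not. Their general criterion asks for a path to infinity in a subgraph of $\nats^k$, and it comes with no way of testing it. M\"uller, Puzynina and Rao \cite{MPR} later constructed square-free self-shuffling words, and a subshift containing no self-shuffling word.

Many of these examples are {\it automatic}, i.e., the letter $x_n$ is computed by a finite automaton from the digits of $n$. Every first-order property of an automatic word is decidable \cite{BHMV,CRS}, and this covers periodicity, recurrence, power-freeness and the Lyndon property. One might therefore hope to decide self-shuffling as well, and to compute a shuffle when there is one. Our main result shows that this fails as badly as the form of the definition permits.

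\begin{thm}\label{main}
Let the input be a finite automaton generating a binary $2$-automatic word $x$.
\begin{enumerate}
\item Deciding whether $x$ is self-shuffling is $\Sigma^0_2$-complete.
\item For each $k\geq 3$, deciding whether $x$ is $k$-self-shuffling is $\Sigma^1_1$-complete.
\end{enumerate}
\end{thm}

Thus with three copies the problem leaves the arithmetical hierarchy altogether. The same construction gives two further statements.

\begin{thm}\label{noncomp}
\begin{enumerate}
\item There is a self-shuffling binary automatic word with no computable steering word.
\item The set of $k$-self-shuffling words in $\{0,1\}^\nats$ is Borel for $k=2$. For each $k\geq3$ it is complete analytic, and hence not Borel.
\end{enumerate}
\end{thm}

In particular, for $k\geq 3$ no countable combination of conditions on prefixes, such as conditions on Abelian borders or on the lexicographic order, can characterize $k$-self-shuffling.

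Question~\ref{Q} leaves $k$ free, and this calls for a different argument. Recall that a word is {\it morphic} if it is the image under a morphism of a word generated by iterating a substitution.

\begin{thm}\label{somek}
From a Turing machine $M$ one can compute a binary morphic word which is $k$-self-shuffling for some $k$ if and only if $M$ does not halt. Hence Question~\ref{Q} is undecidable for morphic words.
\end{thm}

Of the two open questions at the end of \cite{CKPZ}, the second was answered in \cite{MPR}. We answer the first.

\begin{thm}\label{unique}
There is a binary automatic word with exactly one self-shuffle, up to exchanging the two copies.
\end{thm}

We know of no earlier undecidability result for self-shuffling. The closest work concerns richer objects: Kuske and Lohrey \cite{KL} found $\Sigma^1_1$-complete problems for automatic graphs, and Krenn and Shallit \cite{KS} found undecidable problems for regular sequences. We borrow three ideas. Obtaining $\Sigma^1_1$-hardness from a recurrence condition follows Harel \cite{Ha}. Writing a computation on rows which double in length goes back to Robinson \cite{Rob}. Encoding a combinatorial search in an iterated shuffle, as in \S6, is in the spirit of Warmuth and Haussler \cite{WH}. Our undecidability proofs do not cover uniformly recurrent words, and that case remains open.

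The paper is organized as follows. In \S2 we show how to impose inequalities on the positions of the copies in a self-shuffle. In \S3 we use such inequalities to make the copies execute a program. In \S4 we show that an automatic word can carry any computable program, and in \S5 we deduce Theorems~\ref{main} and~\ref{noncomp}. Theorems~\ref{somek} and~\ref{unique} are proved in \S6 and \S7. We close with some questions.

\section{General properties}

We use the following facts from \cite{AS,BHMV}. The $q$-automatic words are the letter-to-letter images of fixed points of $q$-uniform substitutions. When $q$ is a power of two they are the $2$-automatic words. The class is effectively closed under uniform morphisms, under partial sums modulo a fixed integer, and under first-order definitions involving addition and indexing into $q$-automatic words.

Suppose that each letter has an integer weight. A non-empty word is a {\it block} if its weight is zero and all its non-empty proper prefixes have positive weight.

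\begin{lemma}\label{blocks}
If $x=X_0X_1\cdots$ is a product of blocks, then in any $k$-self-shuffle each $X_n$ is a shuffle of whole blocks of the copies. Consequently, for each $\A$ there is a uniform morphism $h\colon\A\to\{0,1\}^*$ such that, for all $x\in\A^\nats$ and all $k$, the $k$-self-shuffles of $h(x)$ are in computable bijection with those of $x$.
\end{lemma}

\begin{proof}
The weight of a prefix of $x$ is the sum of the weights of the prefixes emitted by the copies. These weights are non-negative and vanish only at the ends of blocks, which gives the first claim. For $\A=\{1,\ldots,m\}$ put $h(i)=0\,0^i1^i0^{m-i}1^{m-i}\,1$, where $0$ has weight $1$ and $1$ has weight $-1$. These are distinct blocks of equal length, so each block of $h(x)$ comes from a single copy.
\end{proof}

We may therefore ignore the size of the alphabet.

Given a steering word $s$, let $v^t_r$ be the number of letters emitted by copy $r$ before step $t$. We say that $s$ {\it switches} after step $t$ if $s_{t+1}\neq s_t$.

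\begin{lemma}\label{insert}
Let $G\colon\nats\to\ints$ be bounded with $G(0)\geq1$, and let $P\geq(k+3)\sup|G|$. Let $u'$ be obtained from $u=u_0u_1\cdots$ by inserting a new letter so that exactly $f(n)=Pn+G(n)$ new letters precede $u_n$. For a $k$-self-shuffle of $u$ put $D_t=\sum_rG(v^t_r)-G(t)$.
\begin{enumerate}
\item Erasing the new letter from a $k$-self-shuffle of $u'$ gives one of $u$ with $D_t\geq0$ for all $t$.
\item Suppose that a $k$-self-shuffle of $u$ has $D_t\geq1$ for all $t$, and $D_t=D_{t-1}$ whenever $s_t=s_{t-1}$. Then it lifts to $u'$, in such a way that every old letter which was followed by a switch is still immediately followed by a switch.
\end{enumerate}
\end{lemma}

\begin{proof}
Just before $u_t$ is produced, copy $r$ has emitted at most $f(v^t_r)$ new letters. So $f(t)\leq\sum_rf(v_r^t)$, which is (1).

For (2) we prescribe the number of new letters emitted by copy $r$ just before step $t$. It is $f(v^t_r)$ minus a {\it deficit}. Before the first switch, each of the $k-1$ idle copies has deficit $G(0)$. Afterwards, the last copy other than $s_t$ to have made a step has deficit $D_t$, and the others have none. In both cases the deficits add up to $D_t$, so the prescribed numbers add up to $f(t)$. Moreover copy $s_t$ has no deficit, so its next letter is an old one.

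If $s_t=s_{t-1}$ the deficits do not change, and this copy supplies the whole run of new letters between the two steps. If $s_t\neq s_{t-1}$, then copy $s_{t-1}$ has just entered a run of length at least $P-2\sup|G|\geq D_t$. It stops $D_t$ letters before the end of this run, while the other copies complete their current runs. One of these had a positive deficit, and we let it move first.
\end{proof}

\begin{definition}
Let $\G$ be a finite family of bounded maps $G\colon\nats\to\ints$ with $G(0)\geq0$. A {\it configuration} is a tuple $(i_1,\ldots,i_k;t)\in\nats^{k+1}$ with $0\leq t-\sum_ri_r<k$. It is {\it admissible} if
\[
G(t)\leq G(i_1)+\cdots+G(i_k)\qquad\mbox{for all }G\in\G.
\]
A {\it trajectory} is a sequence of distinct admissible configurations which starts at the origin and in which every $i_r$ tends to infinity. At each step $t$ and one of the $i_r$ may increase by $1$, and nothing else changes.

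Consider a path in $\nats^k$ which starts at the origin, makes unit steps in the positive directions and tends to infinity in every coordinate. It is {\it $\Lambda$-safe} if the following hold from the end of some initial run of steps in direction $1$ onwards. Every configuration with $(i_1,\ldots,i_k)$ on the path is admissible, and any $\Lambda$ consecutive steps include a step in direction $1$ and a step in direction $2$.
\end{definition}

\begin{proposition}\label{compile}
For each $k$, $\Lambda$ and $\G$ there is a binary word $x$ with the following properties.
\begin{enumerate}
\item From any $k$-self-shuffle of $x$ one can compute a trajectory.
\item If there is a $\Lambda$-safe path, then $x$ is $k$-self-shuffling.
\item If the maps in $\G$ are $q$-automatic then so is $x$, effectively. Given a bound on these maps, each letter of $x$ depends on finitely many of their values.
\end{enumerate}
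\end{proposition}

\begin{proof}
Let $K=10\Lambda+10$ and $\hat G(n)=kG(\lfloor n/K\rfloor)+1$. To $v\in\nats^k$ we attach the configuration
\[
\big(\lfloor v_1/K\rfloor,\ldots,\lfloor v_k/K\rfloor;\ \lfloor |v|/K\rfloor\big),\qquad |v|=v_1+\cdots+v_k.
\]
The number $D_G(v)=\sum_r\hat G(v_r)-\hat G(|v|)$ is at least $1$ if this configuration satisfies the inequality for $G$, and is negative otherwise.

Start with the word $\#^\omega$. For each $G\in\G$ in turn, apply Lemma~\ref{insert} to the current word, with the map which sends $n$ to the value of $\hat G$ at the number of $\#$'s in the prefix of length $n$. Let $x$ be the binary coding of the result. A self-shuffle of $x$ projects to one of $\#^\omega$, that is, to a path in $\nats^k$. By Lemma~\ref{insert}, all the $D_G$ are non-negative along this path. The attached configurations, with repetitions removed, form a trajectory. This proves (1).

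For (2), replace each step of a safe path in direction $r$ by steps in direction $r$ up to the next multiple of $K$. Call a new step {\it critical} if it brings its own coordinate or $|v|$ to a multiple of $K$. Once the initial run is over, follow each critical step by an auxiliary step in a different direction, chosen from $\{1,2\}$. This rule applies to critical auxiliary steps as well. Each original step causes at most three auxiliary ones, so these never carry a coordinate to a multiple of $K$. Hence the attached configurations lie over the safe path and are admissible. On the initial run this is automatic, since there $D_G=(k-1)\hat G(0)$.

So every $D_G$ is at least $1$, and it changes only at steps which are followed by a switch. Lemma~\ref{insert} preserves these switches, so it lifts the path through all the insertions.

For (3), note that before the binary coding the position of the $n$th $\#$ is a fixed multiple of $n$ plus a function of the values $\hat G(n)$. The factor between this $\#$ and the previous one depends only on the values $\hat G(n-1)$ and $\hat G(n)$. So the word is first-order definable from the maps $G$.
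\end{proof}

The last tool is a case of the formula of Dumont and Thomas \cite{DT} for partial sums of a fixed point.

\begin{lemma}\label{digits}
Let $q$ be even and let $\lambda\in\{1,\ldots,q/2\}$. Let $\chi\colon\{0,\ldots,q/2\}\to\ints$ satisfy $\chi(0)=\chi(1)=\chi(q/2)=0$ and $|\chi(d+1)-\chi(d)|\leq1$. There is a map $H\colon\nats\to\ints$, whose increments form a $q$-automatic word over $\{-1,0,1\}$, such that
\[
H\Big(\sum_md_mq^m\Big)=\sum_m\chi(d_m)\lambda^m\qquad\mbox{whenever all }d_m<q/2,
\]
and $|H(i)|\leq q(1+\lambda+\cdots+\lambda^n)$ whenever $i<q^{n+1}$.
\end{lemma}

\begin{proof}
Put $\epsilon_d=\chi(d+1)-\chi(d)$. Let $\sigma(a)$ be $\epsilon_0\cdots\epsilon_{q/2-1}$ followed by $\lambda$ copies of $a$ and $q/2-\lambda$ zeros. The letters of $\sigma^m(a)$ add up to $a\lambda^m$. Let $H(i)$ be the sum of the first $i$ letters of $\sigma^\omega(0)$. For $i=\sum_{m\leq n} d_mq^m$ this prefix equals $\sigma^n(p_n)\cdots\sigma^0(p_0)$, where $p_m$ is the prefix of length $d_m$ of some $\sigma(a)$. Both claims follow.
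\end{proof}

\section{Self-shuffles can execute programs}

A {\it state} is a pair $(c,\mu)\in\nats\times\ints/7\ints$. We call $c$ its {\it lane} and $\mu$ its {\it layer}. A {\it program} is an infinite sequence of instructions $X_s(c_s,\mu_s)$, $s\geq1$, with $X_s\in\{\move,\jump,\halt\}$. A {\it run} starts in the state $(0,0)$ and goes through all the instructions in order:
\begin{itemize}
\item at $\move(c,\mu)$ it may pass from $(c,\mu)$ to $(c+1,\mu)$;
\item at $\jump(c,\mu)$ it may pass from $(c,\mu-1)$ to $(c,\mu)$;
\item at $\halt(c,\mu)$ it must not be in the state $(c,\mu)$.
\end{itemize}
No other change of state is allowed. For $k=2$ we only consider programs without jumps, and every run is called {\it successful}. For $k\geq3$ a run is {\it successful} if it takes infinitely many jumps.

Fix $k$ and a power of two $L\geq16k$. Choose $\kappa>0$ small in terms of $k$, then $\eta>0$ small in terms of $\kappa$, and then a power of two $q\geq L$ large in terms of $\eta$. Any $q$ above a threshold depending on $k$ will do. We write $\log$ for $\log_q$.

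\begin{definition}
A {\it schedule} for a program consists of a map $\varphi\colon\nats\to\nats$, pairwise disjoint sets $A_{X,\mu}\subset\nats$ with union $A$, a set $B\subset\nats$, and integers $z_s\in A_{X_s,\mu_s}$, such that:
\begin{itemize}
\item[(S1)] $\varphi(0)=0$, $1\leq\varphi(i+1)-\varphi(i)\leq5$, $\varphi(q^m)=3q^m$ and $|\varphi(i)-3i|\leq4q\sqrt i$.
\item[(S2)] The elements of $A$ are multiples of $L$ greater than $q^{30}$, and no power of $q$ lies in $A\cup B$.
\item[(S3)] If $i\in A$ and $|\delta|\leq L\log i$, then $\varphi(i)+\delta\in B$ if and only if $i=z_s$ and $\lfloor\delta/L\rfloor=c_s$ for some $s$.
\item[(S4)] $q^{n_s}<z_s<q^{n_s+1/2}$ for integers $n_s$ with $s+30\leq n_s<n_{s+1}$ and $n_s\equiv\mu_s+2\pmod7$.
\end{itemize}
It is {\it automatic} if $B$, the sets $A_{X,\mu}$ and the increments of $\varphi$ are $q$-automatic.
\end{definition}

\begin{theorem}\label{execute}
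To each program with a schedule one can associate a binary word $x$ which is $k$-self-shuffling if and only if the program has a successful run. Such a run can be computed from any steering word and the sequence $(z_s)$. If the schedule is automatic then so is $x$, effectively. For fixed $q$, the word $x$ depends continuously on the schedule.
\end{theorem}

Put $p=2$ if $k=2$ and $p=k-1$ otherwise, and put $\rho_r=(2r-1)/p^2$ for $1\leq r\leq p$. These numbers are distinct, at most $3/4$, and add up to $1$. The idea is that $p$ of the copies advance at the speeds $\rho_r$, and that the {\it offset} $\delta=i_2-\varphi(i_1)$ stores the lane. When $k\geq3$ the remaining copy waits far behind at a power of $q$, which stores the layer. Each jump sends it to the next power. The requirement that this copy be used up then becomes the requirement of infinitely many jumps.

For $n\geq q$, replace all but the two leading base-$q$ digits of $n$ by zeros, and let $\theta(n)$ be the natural logarithm of the result, taken modulo $7\ln q$. The map $\theta$ has finitely many values, and $\theta(n)$ is within $1/q$ of $\ln n$. We say that $n$ is {\it parked} if it is a power of $q$. The {\it layer} of $n$ is $\lceil\log n\rceil\bmod7$.

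The {\it label} of $n$ records $\theta(n)$, the residues of $n$ and $\varphi(n)$ modulo $L$, the layer of $n$, its membership in $B$ and in each $A_{X,\mu}$, and whether $n$ or $n-1$ is parked. The numbers below $q$ share a dummy label. By (S1) and (S2) the label of $q^m$ depends only on $m\bmod7$. As the set of labels we take the seven parked labels and all formal combinations of the data which are not parked, so this set does not depend on the schedule.

At time $t$, we say that $n$ {\it fits role $r$} if $\theta(n)-\theta(t)$ is within $\eta$ of $\ln\rho_r$. We say that $n$ is {\it far} if $\theta(n)$ is at distance at least $\ln q$ from $\theta(t)$. A configuration is {\it regular} if the copies can be numbered so that the following hold. Here $\mu$ is the layer of $i_k$ (or $0$ if $k=2$), and we say that $X$ {\it fires} if $i_1\in A_{X,\mu}$ and $i_2\in B$.
\begin{itemize}
\item[(R1)] For each $r\leq p$, the position $i_r$ fits role $r$.
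\item[(R2)] If $k\geq3$, then $i_k$ is parked or far, and $i_k-1$ is not parked unless $\jump$ fires.
\item[(R3)] $\halt$ does not fire, and $\delta\bmod L\in[0,5]$ unless $\move$ fires.
\end{itemize}
Regularity depends only on labels. A configuration is {\it covered} if some $i_r$ has the same label as $t$. Such configurations cannot all be excluded, since one copy can always reproduce $x$ alone. Put $N=2q^{20}$.

\begin{lemma}\label{rules}
For each set $T\subset[N,\infty)$ there is a family $\G_T$ of positive maps, whose values at $n$ depend only on the label of $n$ and on whether $n\in T$, with the following properties. A configuration is admissible if it is regular or if $t\notin T$. An admissible configuration with $t\in T$ is regular or covered.
\end{lemma}

\begin{proof}
Fix a label $\omega$. Let $R$ be the set of multisets of $k$ labels which are regular when $t$ has label $\omega$. We view multisets as integer vectors, and claim that a multiset $\nu_0$ in the convex hull of $R$ belongs to $R$.

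Write $\nu_0$ as a convex combination of elements $\nu\in R$ with positive coefficients. Their supports lie in that of $\nu_0$. If one of them consists of $k$ distinct labels, it equals $\nu_0$. Otherwise each $\nu$ has a repeated label. No label fits two roles and no far label fits any, so the repeated label is parked and fits a role. There is at most one such label $\pi$. So each $\nu$ consists of $\pi$ taken twice and $k-2$ further distinct labels. Then $\nu_0$ also contains $\pi$ twice, and again $\nu_0=\nu$.

Hence for each $\nu_0\notin R$ we can compute non-negative integer weights $w$ on the labels with $w(\nu)>w(\nu_0)$ for all $\nu\in R$. Let $C=1+\max w$. Put $G(n)=kC+w(\nu_0)+1$ if $n\in T$ has label $\omega$. For any other $n$ let $G(n)$ be $C$ plus the weight of its label. The inequality for $G$ can fail only if $t\in T$ has label $\omega$ and the configuration is not regular. It does fail if in addition the copies carry the multiset $\nu_0$ and $\omega$ does not occur in $\nu_0$. Let $\G_T$ consist of all these maps.
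\end{proof}

We now describe the {\it standard path}. First each copy in turn moves to $k+1$. Then each copy in turn moves on, until
\[
i_1=q^{10},\qquad i_2=\varphi(i_1),\qquad i_r=(2r-1)i_1\ \ (3\leq r\leq p),
\]
and $i_k=q^7$ if $k\geq3$. We call $i_1$ the {\it column}. In column $i$ and lane $c$ the path raises $i_2$ to $\varphi(i+1)+Lc$, raises $i_r$ by $2r-1$ for $3\leq r\leq p$, and then raises $i_1$. Thus $\delta$ stays in $[Lc,Lc+5]$. Initially $c=0$.

Let $I_r$ be the set of values of $i_r$ at the $k$ vertices of this path whose coordinate sum lies in $(N-k,N]$. These sets are disjoint. Define
\[
G_0(n)=\begin{cases}1-k&\mbox{if }n=1,\\0&\mbox{if }1<n<k(k+1)\mbox{ and }k+1\nmid n,\\1&\mbox{otherwise,}\end{cases}
\qquad
G_r(n)=\begin{cases}k+1&\mbox{if }n=N,\\2&\mbox{if }n\in I_r,\\1&\mbox{otherwise,}\end{cases}
\]
for $1\leq r\leq k$. Let $\G$ consist of $G_0,\ldots,G_k$ and $\G_{[N,\infty)}$, and let $x$ be given by Proposition~\ref{compile} with $\Lambda=q^{12}$. Theorem~\ref{execute} follows from that proposition and the next two lemmas.

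\begin{lemma}
If the program has a successful run, then there is a $\Lambda$-safe path.
\end{lemma}

\begin{proof}
Follow the standard path, with two modifications. If the run moves at instruction $s$, increase $c$ by one in column $z_s$. If it jumps, raise $i_k$ from $q^m$ to $q^m+2$ on entering column $z_s$, and then by one in each column until it reaches $q^{m+1}$.

The inequality for $G_0$ holds because $G_0(t)\leq0$ whenever a copy is at $1$, and at all other vertices its right side is at least $1$. The inequalities for $G_1,\ldots,G_k$ hold by the choice of the $I_r$. It remains to check regularity for $t\geq N$.

After $s$ instructions we have $c\leq s$ and $i_k\leq q^{7+s}$, so (R1) follows from (S1) and (S4). By (S3), $\move$ and $\jump$ fire where we need them, and $\halt$ never fires. During a jump from $q^m$ we have $n_s\equiv m+3\pmod 7$ and $q^{n_s}<t<q^{n_s+1}$. Then $\log(t/i_k)$ lies in $[2,4]$ modulo $7$, so $i_k$ is far. The jump is completed before column $z_{s+1}$.
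\end{proof}

\begin{lemma}\label{sound}
From a trajectory one can compute a successful run.
\end{lemma}

\begin{proof}
Because of $G_0$, no copy is at $1$ once $t\geq k(k+1)$. So in the first configuration with $t=N$ no copy is at $0$, and hence none is at $N$. Because of $G_1,\ldots,G_k$ we can number the copies so that $i_r\in I_r$. We keep this numbering, and write $\ell=i_k$ when $k\geq3$.

Call a configuration {\it proper} if (R1)--(R3) hold for this numbering and $|i_r/t-\rho_r|\leq2\eta$ for all $r\leq p$. Call it {\it exceptional} if $k\geq3$ and both $\ell$ and $t$ are parked. At most $k$ consecutive configurations are exceptional, since they share the value of $t$.

We prove two statements by induction along the trajectory. First, every configuration from now on is proper or exceptional. Second, in all proper configurations with $z_s<i_1<z_{s+1}$ (where $z_0=0$), the number $\lfloor\delta/L\rfloor$ and the layer of $\ell$ give the state of one and the same run after $s$ instructions. A run raises its lane or its layer by at most one per instruction. So by (S4) we may assume that $q^7\leq\ell\leq t/q^{10}$, and that $|\delta|\leq L\log i_1$ whenever $i_1\in A$.

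\medskip\noindent{\bf Step 1: identifying the roles.}
Consider an admissible configuration with $t\geq N$ and $|i_r/t-\rho_r|\leq3\kappa$ for all $r\leq p$. This includes the first one with $t=N$, and every one within $k+1$ steps of a proper one. For $r\leq p$ the position $i_r$ is not far, does not have the label of $t$, and fits no role other than $r$. If it fits role $r$, then $|i_r/t-\rho_r|\leq2\eta$. Hence the configuration is proper if $k=2$, and also if $\ell$ is far.

Suppose that $\ell$ is parked and the configuration is not exceptional. Then it is regular for some numbering. If this numbering gives role $r$ to $\ell$, it gives the last place to $i_r$, which must be parked. Then $\ell$ and $i_r$ have the same label and can be exchanged. So the configuration is proper.

Finally, if $\ell$ is neither parked nor far, one of the following holds:
\begin{itemize}
\item[(a)] $\ell$ has the label of $t$;
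\item[(b)] $\ell$ fits some role $r$, the position $i_r$ is parked, and the other $i_{r'}$ with $r'\leq p$ fit their own roles.
\end{itemize}

\noindent{\bf Step 2: neither (a) nor (b) occurs.}
Suppose that one of them occurs, for the first time when $t=t_0$. In both cases $\ell/t$ is within a factor $1\pm2\eta$ of a number $\rho q^{-7n}$ with $\rho\in\{1,\rho_1,\ldots,\rho_p\}$ and $n\in\nats$. The ratios between these numbers differ from $1$ by much more than $\eta$. One step changes $\ell/t$ by a factor $1\pm\eta$ at most. Hence $\ell$ was not far one step earlier. So it was parked, and now $\ell=q^m+1$ for some $m$.

Follow the trajectory until $t$ reaches $(1+\kappa)t_0$. Step~1 applies throughout. By induction on the steps, $\ell/t$ stays near the same number and $q^m<\ell<2q^m$. So $\ell$ remains neither parked nor far, and the same alternative holds throughout, with the same $r$.

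In case (a), $t-\ell$ is always divisible by $L$ and changes by at most one per step, so it is constant. Then $\ell$ gains about $\kappa t_0>q^m$, a contradiction. In case (b), $i_r$ stays parked and hence constant. But the other ratios are within $2\eta$ of their nominal values and $\ell/t$ is negligible, so $|i_r/t-\rho_r|\leq3k\eta$ at both ends of the period. This is impossible, since $t$ grows by the factor $1+\kappa$.

\medskip\noindent{\bf Step 3: lanes and layers.}
In the first configuration with $t=N$ we have $\ell=q^7$ and $|\delta|\leq6k+5$. By (R3) the state is $(0,0)$. Between consecutive proper configurations $\delta$ changes by at most $5(k+1)<L-5$. The layer changes only when $\ell$ steps from $q^m$ to $q^m+1$, and the resulting configuration is proper. Outside the columns $z_s$ nothing fires, by (S3). So there the state is constant.

In column $z_s$ and its two neighbours $t$ is not parked, by (S4), so all configurations are proper. A trajectory in lane $c$ enters column $z_s$ with $Lc-5\leq\delta\leq Lc+4$. Only $X_s$ can fire, and it does so exactly when the layer is $\mu_s$ and $\lfloor\delta/L\rfloor=c_s$.

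If $X_s=\halt$, then (R3) excludes the state $(c_s,\mu_s)$ and keeps any other state unchanged. If $X_s=\jump$, the only possible change is from $(c_s,\mu_s-1)$ to $(c_s,\mu_s)$. If $X_s=\move$, a trajectory in the state $(c_s,\mu_s)$ may climb to lane $c_s+1$ but no further. A trajectory in lane $c_s+1$ cannot descend, because it reaches the next column with $\delta\geq L(c_s+1)-10>Lc_s+5$.

This completes the induction. For $k\geq3$ we have $\ell\to\infty$, so the run takes infinitely many jumps.
\end{proof}

\section{Every computable program has an automatic schedule}

\begin{proposition}\label{schedule}
From an algorithm listing a program one can compute an arbitrarily large power of two $q$ and automata for an automatic schedule. The sequence $(z_s)$ of this schedule is computable.
\end{proposition}

The digits of $z_s$ will spell a computation, with the successor of the cell in digit $m$ stored in digit $2m$. An automaton cannot compare these two digits of $i$. However, we shall arrange that they appear side by side in $\varphi(i)$.

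Let $M$ be a deterministic Turing machine with a one-sided tape which, started on the empty tape, {\it announces} the instructions in order. To announce $X(c,\mu)$ it spends one step in a state naming $X$ and $\mu$, with exactly $c$ cells containing the symbol \$. Let $n_0\geq30$ be an absolute constant, to be fixed below. By idling we make the $s$th announcement happen at a time $\tau_s\geq s+n_0$ such that
\[
n_s:=2^{\tau_s}(3\tau_s+1)\equiv\mu_s+2\pmod7 .
\]
This is possible with $3\mid\tau_s$. We write the instantaneous description of $M$ at time $r$ as a word $C_r$ of length $r+1$ whose first cell is marked.

Let $C$ be any description, $C'$ its successor and $u\geq2$. The {\it row} of $C*^u$ is the word of pairs obtained by writing $C*^u$ above $C'*^{u-2}\bot$. If $C$ is announcing, its {\it final row} is obtained by writing $C$ above $\bot\cdots\bot$. The first letter of a row is its {\it leader}.

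Let $\Gamma$ consist of these pairs, a second copy of them called {\it initial} letters, and a blank. Let $\LL\subset\Gamma^*$ be the regular language of words formed by the following three parts:
\begin{itemize}
\item at least two blanks;
\item a row of some $C_0*^u$, written in initial letters;
\item zero or more rows and then a final row, in non-initial letters, with blanks inserted anywhere strictly inside this part.
\end{itemize}
A triple $(\gamma,\alpha,\beta)\in\Gamma^3$ is {\it linked} in the following two cases. In the first, $\gamma$ has a lower component other than $\bot$, the letter $\alpha$ is non-initial and has this as its upper component, and $\beta$ is blank. In the second, $\gamma$ is blank or has lower component $\bot$, and each of $\alpha,\beta$ is blank or initial. A word $\gamma=\gamma_0\cdots\gamma_n\in\LL$, extended by blanks, is a {\it history} if $(\gamma_m,\gamma_{2m},\gamma_{2m+1})$ is linked for every $m$. In the first case we call $\gamma_m$ the {\it parent} of $\gamma_{2m}$.

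\begin{lemma}\label{hist}
There is exactly one history for each $s$, and there are no others. It has $n=n_s$, and its final row is that of $C_{\tau_s}$.
\end{lemma}

\begin{proof}
Let the first row of a history start at position $w$. The first non-initial letter is at $2w$, so the first row has length $w=u+1$. By induction on $r$, the non-blank letters in $[2^rw,2^{r+1}w)$ occupy the positions $2^rw,\,2^r(w+1),\ldots$ and form a row whose upper word is $C_r*^{u-2r}$. The final row therefore has index $\tau=u/2$, with $C_\tau$ announcing. Its last letter is at $2^\tau(w+\tau)=2^\tau(3\tau+1)$. Conversely, this layout is a history for each announcing $\tau$.
\end{proof}

Identify $\Gamma$ with $\{0,\ldots,g-1\}$, the blank being $0$. Let $\Delta=g+L+2$, let $b>4\Delta g$ be a large power of two, and put $q=b^2\geq2^{10}$. For $\gamma\in\LL$ put $i(\gamma)=\sum_m\Delta\gamma_mq^m$, and let $c(\gamma)$ be the number of symbols \$ in its final row.

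We apply Lemma~\ref{digits} twice. Let $H_1$ be obtained with $\lambda=b$ and $\chi(\Delta a)=a$ for $a\in\Gamma$. Let $H_2$ be obtained with $\lambda=1$, where $\chi(\Delta a)=L$ if $a$ has \$ above $\bot$ and $\chi(\Delta a)=0$ for the other $a\in\Gamma$. Put
\[
\varphi(i)=3i+H_1(i)-H_2(i).
\]
Then (S1) holds. The code $[\gamma,\alpha,\beta]=3\Delta\gamma+\alpha+b\beta$ is injective on $\Gamma^3$ and smaller than $q/4$. Since $q=b^2$, we have
\[
\varphi(i(\gamma))=J(\gamma)-Lc(\gamma),\qquad\mbox{where}\quad J(\gamma)=\sum_m[\gamma_m,\gamma_{2m},\gamma_{2m+1}]\,q^m .
\]

Let $A_{X,\mu}$ be the set of all $i(\gamma)$ such that $\gamma\in\LL$ has $n\geq n_0$ and its final row names $X$ and $\mu$. Let $B_0$ be the set of all numbers $\sum_m[\gamma'_m,\alpha_m,\beta_m]q^m$ such that every triple is linked, and both $\gamma'_0\gamma'_1\cdots$ and $\alpha_0\beta_0\alpha_1\beta_1\cdots$ are words of $\LL$ followed by blanks. Put $B=B_0+\{0,\ldots,L-1\}$. These sets are $q$-automatic. Let $z_s=i(\gamma)$ for the $s$th history $\gamma$. Then (S2) and (S4) hold.

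The numbers $J(\gamma)$ and the elements of $B_0$ are multiples of $q$. So $\varphi(i(\gamma))+\delta\in B$ if and only if $J(\gamma)+E\in B_0$, where $E=L(\lfloor\delta/L\rfloor-c(\gamma))$. Hence (S3), and with it Proposition~\ref{schedule}, follows from the next lemma. It says that changing the low digits cannot forge a history.

\begin{lemma}
Let $\gamma=\gamma_0\cdots\gamma_n\in\LL$ with $n\geq n_0$, and let $|E|\leq L(2n+2)$. Then $J(\gamma)+E\in B_0$ if and only if $\gamma$ is a history and $E=0$.
\end{lemma}

\begin{proof}
One direction is clear. Suppose that $J(\gamma)+E\in B_0$, and let $h$ be least with $q^h>2L(2n+2)$. Two numbers whose digits are at most $q/4$, and which differ in digit $m$, differ by at least $q^m/2$. So $J(\gamma)+E$ and $J(\gamma)$ have the same digits from position $h$ on, and $(\gamma_m,\gamma_{2m},\gamma_{2m+1})$ is linked for all $m\geq h$. In particular every non-initial letter at a position $\geq2h$ has a parent, and the parent of a leader is a leader.

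We claim that the first row starts at a position $\geq2h$. Suppose not. The second leader is then at a position $<4h$, since it either lies below $2h$ or has the first leader as its parent. So all letters from position $4h$ on are blank or non-initial.

Let $f$ be the position of the last leader. Letters of the final row are not parents, so $n<2\max(f,h)$. If $f\geq2h$, repeated halving gives $f=2^rf_0$ with $2h\leq f_0<4h$ and leaders at all of $f_0,2f_0,\ldots,2^rf_0$. For $j<r$ the window $[2^jf_0,2^{j+1}f_0)$ consists of whole rows, so it contains a letter with lower component $\bot$. It also contains the parents of all non-blank letters of the next window. Hence the number of non-blank letters strictly decreases from each window to the next, and $r<f_0<4h$.

In all cases $n<2^{4h+3}h$. But $h\leq\log(4n+4)+2$ and $q\geq2^{10}$, so $2^{4h}\leq2^8(4n+4)^{2/5}$. This is impossible once $n$ exceeds an absolute constant, which defines $n_0$. The claim follows.

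So the triples with $m<h$ are blank, and $\gamma$ is a history. Both words displayed by $J(\gamma)+E$ contain the initial leader of $\gamma$ in a digit at position $\geq h$. In a word of $\LL$ only blanks precede this letter. So the digits of $J(\gamma)+E$ below $h$ vanish as well, and $E=0$.
\end{proof}

\section{The complexity of self-shuffling}

We use the following classical facts \cite{Rog,Ke}. Finiteness of a computably enumerable set is $\Sigma^0_2$-complete. Some infinite computable binary tree has no computable infinite branch. Having an infinite branch is $\Sigma^1_1$-complete for computable subtrees of $\nats^*$, and it is complete analytic for arbitrary ones.

The pair of instructions $\move(c,\mu)$, $\halt(c,\mu)$ forces a run in the state $(c,\mu)$ to pass to $(c+1,\mu)$, and affects no other state. By repeating such pairs a program can {\it transport} a run upwards through unoccupied lanes.

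\begin{proof}[Proof of Theorem~\ref{noncomp}(1)]
Fix an infinite computable binary tree with no computable infinite branch. At stage $n\geq0$ the program does the following in layer $0$. For $c=2^n-1,\ldots,0$ in this order, it transports lane $c$ to lane $2c$ and then issues $\move(2c,0)$. Afterwards it stops every lane $c<2^{n+1}$ whose binary expansion on $n+1$ digits is not in the tree. The lanes of a run at the ends of the stages spell an infinite branch, and every infinite branch arises in this way. Now apply Proposition~\ref{schedule} and Theorem~\ref{execute} with $k=2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main}(2) and~\ref{noncomp}(2) for $k\geq3$]
The definition of $k$-self-shuffling is $\Sigma^1_1$, so we only need hardness. Let $S\subset\nats^*$ be a non-empty tree. Enumerate $\nats^*$ so that each word comes after its prefixes. The program will maintain distinct states for the nodes of $S$ treated so far, beginning with $(0,0)$ for the root.

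Suppose that the next word is a node of $S$ whose parent has the state $(c,\mu)$. Transport all nodes of layer $\mu+1$ upwards by $c+1$ lanes, starting with the highest. Then issue $\jump(c,\mu+1)$, and give the vacant state $(c,\mu+1)$ to the new node. If the next word is not in $S$, stop a vacant state.

A run always sits at a node. It changes node only by jumping to a child, and it can do so when that child is treated. So there is a successful run if and only if $S$ has an infinite branch. For computable $S$, Proposition~\ref{schedule} and Theorem~\ref{execute} complete the reduction.

For arbitrary $S$, fix $q$ and use the following schedule. Take $\varphi(i)=3i$ and $z_s=2q^{n_s}$, where $n_s>c_s$ is least subject to (S4). Let $A$ consist of the $z_s$, and let $B$ be the union of the intervals $3z_s+Lc_s+[0,L)$. The resulting word depends continuously on $S$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main}(1) and~\ref{noncomp}(2) for $k=2$]
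Suppose that one copy stops after emitting $j>0$ letters while the other continues forever. Then $x_{n+j}=x_n$ for all large $n$. Hence, by K\"onig's lemma, a word which is not ultimately periodic is self-shuffling if and only if some finite steering word involving both copies has valid extensions of every length. So the self-shuffling words differ from an $F_\sigma$ set by a countable set.

The condition just stated is $\Sigma^0_2$. Ultimate periodicity of an automatic word is decidable \cite{Ho}. For an ultimately periodic word, self-shuffling amounts to finding a reachable cycle which uses both copies in a finite graph. This gives the upper bound.

For hardness let $W$ be computably enumerable. Let instruction $s$ be $\halt(0,0)$ if a new element enters $W$ at stage $s$, and $\halt(1,0)$ otherwise. Take an automatic schedule. We modify the construction of \S3 so that a shuffle may start late.

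Let $T$ be the union of the {\it periods} $[q^{7n+1},q^{7n+4}]$ with $n\geq3$, and call the times $4q^{7n+1}$ in $T$ {\it checkpoints}. Let $G$ equal $3$ at the checkpoints, $2$ at the numbers $q^m-1$ and $q^m$, and $1$ elsewhere. Apply Proposition~\ref{compile} to $\G_T\cup\{G\}$ with $\Lambda=q^{12}$. We claim that the resulting word is self-shuffling if and only if $W$ is finite.

Suppose that $W$ is finite, and let $n$ be large. Take an initial run to $(q^{7n+5},0)$. Then make ten steps in direction $2$ for each step in direction $1$ until the standard path in lane $0$ is met, and follow that path from there on. The meeting takes place before the next period. At a checkpoint $4q^m$ the standard path has $i_1\in\{q^m-1,q^m\}$, so the inequality for $G$ holds. Thus the path is safe.

Suppose that $W$ is infinite and that there is a trajectory. By (S4), we can choose a period in which both copies are large and in which the standard path would cross a column $z_s$ with instruction $\halt(0,0)$, after the checkpoint. In a regular configuration each ratio $i_r/t$ is either close to the value for its role or less than $2q^{-7}$. So the two ratios are close to $1/4$ and $3/4$. In a covered configuration the larger ratio is at least $1-2/q$. Hence only one of the two kinds occurs during the period.

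If the configurations are regular, then at the checkpoint $4q^m$ the map $G$ forces $i_1\in\{q^m-1,q^m\}$. So $-1\leq\delta\leq6$ and the lane is $0$. As in Step~3 of Lemma~\ref{sound}, the trajectory stays in this lane and cannot cross column $z_s$.

If they are covered, put $t_0=2q^{7n+1}$, and let $j$ be the larger and $i$ the smaller position. When $t$ reaches $t_0$ we have $j\leq t-i\leq t_0-2$. As long as $j<t_0\leq t\leq 3t_0/2$, the position $j$ does not have the label of $t$, so $i$ does. Then $t-i$ is divisible by $L$ and so remains constant, which keeps $j$ below $t_0$. At time $3t_0/2$ both ratios are less than $3/4$, a contradiction.
\end{proof}

\section{Self-shuffling for some $k$ is undecidable for morphic words}

The inequalities of \S2 become weaker as the number of copies grows. To prove Theorem~\ref{somek} we use blocks instead, since Lemma~\ref{blocks} holds for all $k$ at once.

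Call a sequence of finite words {\it morphic} if it has the form $h(\sigma^n(a))$ for morphisms $h$ and $\sigma$. Such sequences are effectively closed under morphisms, termwise concatenation and reversal. If $(V_n)$ is morphic, then so is any sequence satisfying $U_{n+1}=U_n^kV_n$, and $V_1V_2\cdots$ is a morphic word provided it is infinite. In a word over $\{+,-,\bullet\}$, an occurrence of $\bullet$ is {\it balanced} if it is preceded by equally many $+$ and $-$.

\begin{lemma}\label{wn}
From $M$ one can compute $Q\geq2$ and a morphic sequence $(w_n)_{n\geq1}$ over $\{+,-,\bullet\}$ with the following properties. The word $w_n$ contains each sign $2Q^n$ times, and $Q^n-|w_n|_\bullet$ is the length of the $n$th term of a morphic sequence. If $M$ does not halt, every $w_n$ has a balanced $\bullet$. If $M$ halts, only finitely many do.
\end{lemma}

\begin{proof}
We use a simpler version of the histories of \S4. Write the description $C_r$ on $r+1$ cells, this time marking the last one. A {\it row} is a non-halting description in which each cell is paired with the corresponding cell of the successor, and the last cell is paired with the last two. Let $\Gamma$ consist of these pairs, a blank and a symbol $\triangleright$. Let $\LL$ be the regular language of words which begin with $\triangleright$ and the row of $C_0$, and whose other non-blank letters form a prefix of a product of rows.

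Call $(\gamma,\alpha,\beta)$ {\it linked} if $\gamma=\triangleright$, or if all three letters are blank, or if the upper components of $\alpha\beta$ spell the lower component of $\gamma$, with $\beta$ blank when that component is a single cell. A {\it certificate} of order $n$ is a word $\gamma_0\cdots\gamma_{2n-1}\in\LL$ such that $(\gamma_m,\gamma_{2m},\gamma_{2m+1})$ is linked for all $m<n$. By induction on $r$, its non-blank letters in $[2^r,2^{r+1})$ form the row of $C_r$ whenever $2^{r}\leq n$. So there are certificates of all orders if $M$ does not halt, and of only finitely many orders if it does.

Identify $\Gamma$ with $\{1,\ldots,b-1\}$ and take a large even $q$. Assign well-spaced digits $d<q/2$ to the linked triples and to the triples $(\gamma,0,0)$. Let $H_1$ be given by Lemma~\ref{digits} with $\lambda=b$ and $\chi(d)=\gamma$. Let $H_2$ be given by $\lambda=b^2$ and $\chi(d)=\alpha+b\beta$. Put $H=H_1-H_2$ and $Q=q^2$.

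Call $i<Q^n$ {\it marked} if all its $2n$ digits, leading zeros included, code triples $(\gamma_m,\alpha_m,\beta_m)$ and $\gamma_0\cdots\gamma_{2n-1}\in\LL$. For marked $i$, comparing digits in base $b$ shows that $H(i)=0$ if and only if $(\alpha_m,\beta_m)$ equals $(\gamma_{2m},\gamma_{2m+1})$ for $m<n$ and $(0,0)$ for $m\geq n$. So the marked zeros of $H$ correspond to the certificates of order $n$.

For $i=0,\ldots,Q^n-1$ in turn, write $\bullet$ if $i$ is marked, and then write four signs with sum $2(H(i+1)-H(i))$. Let $w_n$ be the result. Since $H(Q^n)=0$, the two signs occur equally often. What is written for $i$ is determined by an automaton reading its $2n$ digits. So $(w_n)$ is morphic, and so is the sequence with one letter for each unmarked $i$.
\end{proof}

Give weight $1$ to the letters $\langle$ and $\tc$, weight $-1$ to $\rangle$ and $\bar\tc$, and weight $0$ to all other letters below. The {\it tiles} $\tau_1,\ldots,\tau_9$ are the blocks
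\begin{gather*}
\langle{\vdash}\te\rangle,\qquad\langle\tf{+}\td\te\rangle,\quad\langle\tf{-}\te\rangle,\quad\langle\tf{\bullet}\te\rangle,\qquad\langle\tf{\bullet}\tf\rangle,\\
\langle\te{+}\tf\rangle,\quad\langle\te{-}\td\tf\rangle,\quad\langle\te{\bullet}\tf\rangle,\qquad\langle\te{\dashv}\rangle .
\end{gather*}
Put $D_m=\tc^m\td^m\bar\tc^m$ and $J=\langle\te\tf\rangle$. For a word $w=a_1\cdots a_l$ containing each sign $m\geq1$ times, define the block
\[
Z(w)=\tc^m\,\langle{\vdash}\,J\hat a_1J\hat a_2\cdots J\hat a_lJ\,{\dashv}\rangle\,\bar\tc^m ,
\]
where $\hat a=a\td$ if $a$ is a sign and $\hat\bullet=\bullet$.

\begin{lemma}\label{test}
If $w$ has a balanced $\bullet$, then $Z(w)$ is a shuffle of $D_m$ and two products of tiles. Conversely, if $Z(w)$ is a shuffle of any number of tiles, words $D_{m'}$ and words $Z(w')$ with fewer signs, then $w$ has a balanced $\bullet$.
\end{lemma}

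\begin{proof}
Call $+,-,\bullet,\vdash,\dashv$ {\it symbols}, and consider a shuffle as in the second statement. At each symbol of $Z(w)$ exactly one bracket is open. A tile or a piece $Z(w')$ has an open bracket from its first $\langle$ to its last $\rangle$. So at each symbol, the only piece with an open bracket is the one supplying that symbol. A piece $Z(w')$ would supply $\vdash$ and $\dashv$, and hence all the symbols, which is impossible.

So each symbol comes from its own tile, and each $J$ consists of the first two letters of the next tile and the last two letters of the previous one. Since $J$ contains one $\te$ and one $\tf$, the sequence of tiles is as follows: $\langle{\vdash}\te\rangle$, then tiles $\langle\tf\cdots\te\rangle$, then one tile $\langle\tf{\bullet}\tf\rangle$, then tiles $\langle\te\cdots\tf\rangle$, and finally $\langle\te{\dashv}\rangle$.

Let $w=u{\bullet}v$ be the factorization at the tile $\langle\tf{\bullet}\tf\rangle$. The tiles supply $|u|_++|v|_-=m+|u|_+-|u|_-$ letters $\td$. The pieces $D_{m'}$ supply as many $\td$'s as $\tc$'s, namely $m$. As $Z(w)$ contains $2m$ letters $\td$, we get $|u|_+=|u|_-$.

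For the first statement, use this sequence of tiles for a balanced $\bullet$. Take the tiles alternately from the two products, and take the remaining letters from $D_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{somek}]
Write $m=2Q^n$, let $\tilde w_n$ be the reversal of $w_n$, and put $R_n=D_m\tau_1^m\cdots\tau_9^m$. A balanced $\bullet$ of $w_n$ is also balanced in $\tilde w_n$. If we use it in both words, the shuffles of Lemma~\ref{test} for $Z(w_n)$ and $Z(\tilde w_n)$ together consume a number $u_j\leq m$ of tiles $\tau_j$ which does not depend on its position. Indeed $u_j=m$ for the four tiles with a sign, $u_j=|w_n|_\bullet-1$ for $\langle\tf{\bullet}\te\rangle$ and $\langle\te{\bullet}\tf\rangle$, and $u_j=2$ for the other three. We define $u_j$ by these formulas for every $n$, and put
\[
V_n=\prod_{j=1}^9\big(D_m\tau_1^m\cdots\tau_{j-1}^m\big)^2\cdot Z(w_n)Z(\tilde w_n)\cdot\big(\tau_1^m\cdots\tau_9^m\big)^2\prod_{j=1}^9\tau_j^{2m-u_j}\big(\tau_{j+1}^m\cdots\tau_9^m\big)^2 .
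\]
Let $k_0=Q+20$, and define
\[
U_1=R_1^{k_0-2},\qquad U_{n+1}=U_n^{k_0}V_n,\qquad Y_n=U_nR_n,\qquad x=R_1Y_1Y_2Y_3\cdots.
\]
Each exponent in $V_n$ is a non-negative integer combination of $1$, $Q^n-1$ and $Q^n-|w_n|_\bullet$. So $(V_n)$ is morphic, and $x$ is a morphic word which can be computed from $M$.

Suppose that $M$ does not halt. Then $V_nR_{n+1}$ is a shuffle of $k_0$ copies of $R_n$. To see this, assign two copies to each tile $\tau_j$. They first emit everything before their factor $\tau_j^m$. These $18$ copies, with two more which supply $D_m$, then produce $Z(w_n)Z(\tilde w_n)$. What remains of these $20$ copies completes $V_n$. The other $Q$ copies, read in parallel, produce $R_{n+1}$.

It follows that $Y_{n+1}$ is a shuffle of $k_0$ copies of $Y_n$. Since $R_1Y_1=R_1^{k_0}$, the word $x$ is $k_0$-self-shuffling.

Conversely, suppose that $x$ has a $k$-self-shuffle for some $k$. For large $n$, every copy has started before the first occurrence of the block $Z(w_n)$, so every copy lags behind the output. By Lemma~\ref{blocks}, $Z(w_n)$ is then a shuffle of blocks which occur earlier in $x$. By Lemma~\ref{test}, $w_n$ has a balanced $\bullet$. So $M$ does not halt. Finally, pass to a binary word by Lemma~\ref{blocks}.
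\end{proof}

\section{A word with a unique steering word}

\begin{proof}[Proof of Theorem~\ref{unique}]
By Lemma~\ref{blocks} it suffices to give an example over five letters. Define $x$ by $x_0\cdots x_8=012340123$ and
\[
x_{2m+1}=x_{m+1},\qquad x_{2m+2}=x_m\qquad(m\geq4).
\]
This word is $2$-automatic, and $1^52^4(12)^\omega$ is a steering word for it.

We need two observations. First, any three consecutive letters of $x$ are distinct. This can be checked on the prefix $01234012304$, and a triple starting at $2m+1$ or $2m+2$ with $m\geq4$ is a permutation of $x_mx_{m+1}x_{m+2}$. Second, $x_n=x_{n-3}$ for all even $n\geq12$.

Consider a self-shuffle which begins with copy $1$, and let copy $2$ emit its first letter at position $t$. Then $x_t=0$, so $t=5$ or $t\geq9$.

If $t=5$, then copy $1$ offers the letter $0$, so copy $2$ has to supply all of $0123$. From then on, by induction, the two letters on offer at position $n$ are $x_n$ and $x_{n+1}$. They are distinct, so the steering word is forced.

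If $t\geq9$, then $x_{t+1}$ and $x_{t+2}$ differ from $0$, so copy $2$ emits $012$. Suppose that it emits its next letter $3$ at position $n\geq t+3$. In between, copy $1$ runs three letters behind the output, so $x_t\cdots x_{n-1}$ is a prefix of $(012)^\omega$. Thus $x_n\neq x_{n-3}$, so $n$ is odd and $x_{n+1}=x_{n-2}\in\{0,1,2\}$. But copy $1$ now offers $x_{n-3}\neq x_{n-2}$ and copy $2$ offers $4$, a contradiction.
\end{proof}

\section{Open questions}

In \S3 the copies are told apart by the orders of magnitude of their positions. A uniformly recurrent word cannot record this information.

\begin{question}
Is self-shuffling decidable for fixed points of primitive substitutions?
\end{question}

The word of \S6 repeats blocks of every size with positive frequency, and our proof shows only that it is morphic.

\begin{question}
Is it decidable whether an automatic word is $k$-self-shuffling for some $k$?
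\end{question}

\end{document}
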